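\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Bilinear Poincar\'e inequalities]{An elementary proof of the bilinear Poincar\'e inequality for approximations of the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted bilinear Poincar\'e-type inequality of Bernicot, Maldonado, Moen, and Naibo, for all of its exponents and weights. The tools are the classical $L^1$ Poincar\'e inequality, H\"older's inequality, and Fubini's theorem. Potential operators, maximal functions, and the theory of $A_\infty$ weights are not needed, and neither is the original hypothesis on the time derivative of the approximation of the identity.
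\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bilinear Poincar\'e inequalities bound the oscillation of a product in terms of the factors and their gradients. The model example, due to Maldonado, Moen, and Naibo \cite{MMN}, is
\begin{equation}\label{model}
\|fg-f_Bg_B\|_{L^q(B)}\lesssim \|\nabla f\|_{L^{p_1}(B)}\|g\|_{L^{p_2}(B)}+\|f\|_{L^{p_1}(B)}\|\nabla g\|_{L^{p_2}(B)},
\end{equation}
where $B\subset\rn$ is a ball, $f_B$ is the mean of $f$ over $B$, $1<p_1,p_2<\infty$, and $\frac1q=\frac1{p_1}+\frac1{p_2}-\frac1n>0$. The exponent $q$ may be smaller than one.

In problems governed by an operator $L$, one often replaces $f_B$ by $e^{-tL}f$ or, more generally, by $S_tf$ for an approximation of the identity $\{S_t\}$. Since $S_t$ is not local, the resulting Poincar\'e inequalities contain a series over the dilates of $B$; see \cite{BJM,BM} for the linear theory. Bernicot, Maldonado, Moen, and Naibo \cite{BMMN} found the corresponding form of \eqref{model} and derived Leibniz-type rules in Campanato-Morrey spaces from it. Without weights, their result is contained in the following statement, whose terms are defined in Section~\ref{sec:main}.

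\begin{theor}\label{thm:unweighted}
Let $\{S_t\}_{t>0}$ be an approximation of the identity of order $m$ with decay exponent $\varepsilon$. Let $1<p_1,p_2<\infty$, $0<\alpha\le1$, and $\frac1q=\frac1{p_1}+\frac1{p_2}-\frac{1-\alpha}{n}>0$. Then, for every ball $B$ of radius $r$,
\begin{align*}
&\|fg-S_{r^m}f\,S_{r^m}g\|_{L^q(B)}\\
&\quad\lesssim r^\alpha\sum_{l\ge0}2^{-l(\varepsilon-\alpha)}\Big[\|\nabla f\|_{L^{p_1}(2^{l+1}B)}\|g\|_{L^{p_2}(2^{l+1}B)}\\
&\hspace{5cm}+\|f\|_{L^{p_1}(2^{l+1}B)}\|\nabla g\|_{L^{p_2}(2^{l+1}B)}\Big].
\end{align*}
\end{theor}

The purpose of this note is to give an elementary proof of the full weighted result, \cite[Theorem 4]{BMMN}. It is contained in Theorem~\ref{thm:main} below. The part of \cite{BMMN} on pseudodifferential operators is independent of this theorem and is not considered here.

The proof in \cite{BMMN}, the only earlier one that we know, differentiates $S_t\otimes S_t$ in $t$ and dominates the oscillation by a series of bilinear potentials with logarithmic kernels. These are estimated by the two-weight theorem of \cite{MMN} for multilinear potential operators on spaces of homogeneous type, which rests on Christ's dyadic cubes and a stopping-time argument. The hypotheses of that theorem are checked with reverse H\"older inequalities for three $A_\infty$ weights.

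We avoid all of these steps. We use $S_t$ only at the time $t=r^m$, and we dominate the oscillation by products of plain averages, one term for each dyadic radius. The weight condition and H\"older's inequality bound the term of radius $\rho$ with a factor $\rho^\alpha$. The small radii therefore form a geometric series, while the large radii give the series in the statement.

The ingredients have linear precedents. Telescoping a Poincar\'e inequality along a chain of balls is a standard device; see Franchi, Lu, and Wheeden \cite{FLW} and Haj{\l}asz and Koskela \cite{HK}. That a Muckenhoupt condition controls averages of a fixed radius is also well known; see Lacey and Li \cite[Lemma 5.1]{LL}, who go on to dominate Poisson-type kernels by sums of such averages. The closest argument is that of Lorist and Wagenaar \cite{LW}, who prove subcritical two-weight inequalities for $f-f_Q$ on cubes by telescoping and summing over scales. We adapt this scheme to products, to non-local averages, and to $q<1$. The idea of regarding $fg$ as the restriction of $f\otimes g$ to the diagonal is taken from \cite{MMN,BMMN}.

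Section~\ref{sec:tools} fixes the notation and recalls the classical Poincar\'e inequality. Section~\ref{sec:main} contains the weighted theorem and its complete proof. In Section~\ref{sec:extensions} we record some extensions, among them the case $\alpha=0$, which is not covered in \cite{BMMN}. Results quoted from the literature are labeled by letters.

\section{Weights and averages on balls}\label{sec:tools}

For a ball $D\subset\rn$, we write $r(D)$ for its radius, $\lambda D$ for the concentric ball of radius $\lambda r(D)$, and $h_D:=|D|^{-1}\int_Dh$. A weight is a measurable function $w$ with $0<w<\infty$ almost everywhere. We put $w(D):=\int_Dw$ and $\|h\|_{L^p_w(D)}:=(\int_D|h|^pw)^{1/p}$.

Let $1<p_1,p_2<\infty$ and $0<q<\infty$. Given weights $w_1,w_2$, set $w:=w_1^{q/p_1}w_2^{q/p_2}$. The pair $(w_1,w_2)$ belongs to the class $A_{(p_1,p_2),q}$ of \cite{Moen} if
\begin{equation}\label{weights}
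K:=\sup_{D}\,(w_D)^{1/q}\prod_{j=1}^2\Big(\big(w_j^{1-p_j'}\big)_D\Big)^{1/p_j'}<\infty,
\end{equation}
where $D$ ranges over all balls. In the notation of \cite{BMMN}, $K^q=[(w_1,w_2)]_{A_{(p_1,p_2),q}}$. Note that \eqref{weights} forces $0<w(D)<\infty$.

For locally integrable $\phi$ and $\psi$ we define the bilinear average
\[
\A_D(\phi,\psi):=r(D)\,|\phi|_D\,|\psi|_D.
\]
Apart from basic measure theory, the main proof uses only the following textbook fact; see \cite[Section 5.8.1]{Evans}.

\begin{thm}\label{thm:poincare}
For every ball $D\subset\rn$ and $h\in W^{1,1}(D)$,
\[
|h-h_D|_D\le C_n\,r(D)\,|\nabla h|_D.
\]
\end{thm}

\section{Bilinear Poincar\'e inequalities for approximations of the identity}\label{sec:main}

Following \cite{BMMN}, we call the operators
\[
S_tf(x)=\int_{\rn}p_t(x,y)f(y)\,dy,\qquad t>0,
\]
an \emph{approximation of the identity of order $m>0$ with decay exponent $\varepsilon>0$} if $\int p_t(x,y)\,dy=1$ for all $x$ and $|p_t(x,y)|\le t^{-n/m}\gamma(|x-y|/t^{1/m})$, where $\gamma$ is bounded and decreasing and $s^{2n+\varepsilon}\gamma(s)\to0$ as $s\to\infty$. In particular,
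\begin{equation}\label{poisson}
|p_{r^m}(x,y)|\lesssim r^{-n}\Big(1+\frac{|x-y|}{r}\Big)^{-2n-\varepsilon},\qquad r>0.
\end{equation}
Throughout, $f,g\in W^{1,1}_{\rm loc}(\rn)$, and the integrals defining $S_{r^m}f$ and $S_{r^m}g$ are assumed to converge absolutely almost everywhere in the ball considered. Implicit constants in this section depend only on $n,p_1,p_2,\alpha,\varepsilon$, and $\gamma$.

\begin{theor}\label{thm:main}
Let $\{S_t\}_{t>0}$ be an approximation of the identity of order $m$ with decay exponent $\varepsilon$. Let $1<p_1,p_2<\infty$, $0<q<\infty$, and $0<\alpha\le1$ satisfy
\begin{equation}\label{scaling}
\frac1q=\frac1{p_1}+\frac1{p_2}-\frac{1-\alpha}{n}.
\end{equation}
Let $(w_1,w_2)\in A_{(p_1,p_2),q}$, with $w$ and $K$ as in \eqref{weights}. Then, for every ball $B$ of radius $r$,
\begin{equation}\label{main}
\|fg-S_{r^m}f\,S_{r^m}g\|_{L^q_w(B)}\lesssim K\,r^\alpha\sum_{l\ge0}2^{-l(\varepsilon-\alpha)}N(2^{l+1}B),
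\end{equation}
where
\[
N(D):=\|\nabla f\|_{L^{p_1}_{w_1}(D)}\|g\|_{L^{p_2}_{w_2}(D)}+\|f\|_{L^{p_1}_{w_1}(D)}\|\nabla g\|_{L^{p_2}_{w_2}(D)}.
\]
\end{theor}

\begin{remark}
Theorem 4 of \cite{BMMN} is \eqref{main}, without the explicit dependence on $K$, under two more assumptions: that $\alpha<\min\{1,\varepsilon\}$, and that $t\partial_tS_t$ satisfies the same kernel bound as $S_t$. Theorem~\ref{thm:unweighted} is the case $w_1=w_2=1$.
\end{remark}

\subsection{A representation formula by averages}\label{sec:rep}

For a ball $D$, let
\[
a(D):=\A_D(\nabla f,g)+\A_D(f,\nabla g).
\]

\begin{prop}\label{prop:rep}
Let $B$ be a ball of radius $r$. For almost every $x\in B$,
\begin{equation}\label{rep}
|f(x)g(x)-S_{r^m}f(x)\,S_{r^m}g(x)|\lesssim\sum_{k\le0}a\big(B(x,2^kr)\big)+\sum_{k\ge1}2^{-k\varepsilon}a(2^kB).
\end{equation}
\end{prop}

\begin{proof}
Since $f(y)g(z)-f_Dg_D=(f(y)-f_D)g(z)+f_D(g(z)-g_D)$, Theorem~\ref{thm:poincare} gives, for every ball $D$,
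\begin{equation}\label{product}
\frac1{|D|^2}\iint_{D\times D}|f(y)g(z)-f_Dg_D|\,dy\,dz\lesssim a(D).
\end{equation}

Let $x\in B$ be a Lebesgue point of $f$ and $g$ at which $S_{r^m}f$ and $S_{r^m}g$ converge absolutely. Put $B_k:=B(x,2^kr)$ for $k\le0$ and $B_k:=2^kB$ for $k\ge1$. For every $k$ we have $B_{k-1}\subset B_k$ and $|B_k|=2^n|B_{k-1}|$. As $f_{B_{k-1}}g_{B_{k-1}}$ is the mean of $f(y)g(z)$ over $B_{k-1}\times B_{k-1}$, \eqref{product} with $D=B_k$ yields
\[
|f_{B_{k-1}}g_{B_{k-1}}-f_{B_k}g_{B_k}|\lesssim a(B_k).
\]
Moreover $f_{B_k}g_{B_k}\to f(x)g(x)$ as $k\to-\infty$. Summing over $k\le l$ and adding \eqref{product} with $D=B_l$, we get
\begin{equation}\label{chain}
\frac1{|B_l|^2}\iint_{B_l\times B_l}|f(x)g(x)-f(y)g(z)|\,dy\,dz\lesssim\sum_{k\le l}a(B_k).
\end{equation}

Now let $P(y,z):=p_{r^m}(x,y)\,p_{r^m}(x,z)$ and $d:=\max\{|x-y|,|x-z|\}$. By the normalization of $p_{r^m}$ and by \eqref{poisson},
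\begin{equation}\label{kernel}
\iint P(y,z)\,dy\,dz=1,\qquad |P(y,z)|\lesssim r^{-2n}(1+d/r)^{-2n-\varepsilon}.
\end{equation}
If $l\ge1$ is the least index with $y,z\in B_l$, then $1+d/r\ge2^{l-1}$. Indeed, this is trivial for $l=1$, and for $l\ge2$ one of $y,z$ lies outside $2^{l-1}B$ while $x\in B$. Hence
\[
|P|\lesssim\sum_{l\ge1}2^{-l\varepsilon}\,|B_l|^{-2}\chi_{B_l\times B_l}.
\]
By \eqref{chain}, the left side of \eqref{rep} therefore satisfies
\[
\Big|\iint P(y,z)\big(f(x)g(x)-f(y)g(z)\big)\,dy\,dz\Big|\lesssim\sum_{l\ge1}2^{-l\varepsilon}\sum_{k\le l}a(B_k).
\]
Exchanging the two sums gives \eqref{rep}.
\end{proof}

\subsection{Boundedness of the averages at a single scale}\label{sec:single}

\begin{lemma}\label{lem:single}
Assume \eqref{weights} and \eqref{scaling}, with $0\le\alpha\le1$, and let $\phi,\psi$ be locally integrable.
\begin{enumerate}[\rm(a)]
\item For every ball $D$,
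\[
w(D)^{1/q}\,\A_D(\phi,\psi)\lesssim K\,r(D)^\alpha\,\|\phi\|_{L^{p_1}_{w_1}(D)}\|\psi\|_{L^{p_2}_{w_2}(D)}.
\]
\item For every ball $B$ and $0<\rho\le r(B)$,
\[
\big\|\A_{B(\cdot,\rho)}(\phi,\psi)\big\|_{L^q_w(B)}\lesssim K\,\rho^\alpha\,\|\phi\|_{L^{p_1}_{w_1}(2B)}\|\psi\|_{L^{p_2}_{w_2}(2B)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts the left side vanishes if one of the norms on the right does. So we may assume that these norms are positive and finite and, by homogeneity, equal to $1$.

(a) H\"older's inequality gives $|\phi|_D\le|D|^{-1/p_1}\big((w_1^{1-p_1'})_D\big)^{1/p_1'}$, and likewise for $\psi$. By \eqref{weights} and \eqref{scaling},
\[
w(D)^{1/q}\,|\phi|_D\,|\psi|_D\le K\,|D|^{\frac1q-\frac1{p_1}-\frac1{p_2}}=K\,|D|^{\frac{\alpha-1}{n}}\lesssim K\,r(D)^{\alpha-1}.
\]

(b) Let $h:=(|\phi|^{p_1}w_1+|\psi|^{p_2}w_2)\chi_{2B}$, so that $\int h=2$, and let $H(x):=\int_{B(x,\rho)}h$. For $x\in B$ we have $B(x,\rho)\subset2B$. Apply (a) on the larger ball $D=B(x,2\rho)$ to the functions $\phi\chi_{B(x,\rho)}$ and $\psi\chi_{B(x,\rho)}$. This gives
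\[
w(B(x,2\rho))^{1/q}\,\A_{B(x,\rho)}(\phi,\psi)\lesssim K\rho^\alpha H(x)^{\frac1{p_1}+\frac1{p_2}}\lesssim K\rho^\alpha H(x)^{1/q},
\]
because $H\le2$ and $\frac1{p_1}+\frac1{p_2}\ge\frac1q$. We raise this to the power $q$ and integrate. By Fubini's theorem,
\begin{align*}
\int_B\A_{B(x,\rho)}(\phi,\psi)^q\,w(x)\,dx&\lesssim(K\rho^\alpha)^q\int_{\rn}\frac{H(x)\,w(x)}{w(B(x,2\rho))}\,dx\\
&=(K\rho^\alpha)^q\int_{\rn}h(y)\int_{B(y,\rho)}\frac{w(x)\,dx}{w(B(x,2\rho))}\,dy.
\end{align*}
The inner integral is at most $1$, since $B(y,\rho)\subset B(x,2\rho)$ whenever $x\in B(y,\rho)$. As $\int h=2$, part (b) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Denote the two sums in \eqref{rep} by $U(x)$ and $V$. Let $\tau:=\min\{1,q\}$, so that $\|\cdot\|_{L^q_w(B)}^\tau$ is countably subadditive. Since $\alpha>0$, Lemma~\ref{lem:single}(b) gives
\[
\|U\|_{L^q_w(B)}\lesssim K\,N(2B)\Big(\sum_{k\le0}(2^kr)^{\alpha\tau}\Big)^{1/\tau}\lesssim K\,r^\alpha N(2B).
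\]
The sum $V$ does not depend on $x$. Since $w(B)\le w(2^kB)$ for $k\ge1$, Lemma~\ref{lem:single}(a) gives
\begin{equation}\label{far}
\|V\|_{L^q_w(B)}=\sum_{k\ge1}2^{-k\varepsilon}\,w(B)^{1/q}\,a(2^kB)\lesssim K\,r^\alpha\sum_{k\ge1}2^{-k(\varepsilon-\alpha)}N(2^kB).
\end{equation}
Adding the two bounds and writing $k=l+1$, we obtain \eqref{main}. \qed

\begin{remark}
For $q<1$, estimating a series term by term in $L^q_w$ normally produces an $\ell^q$ sum, which would be weaker than \eqref{main}. No such loss occurs in \eqref{far}, because the terms of $V$ are constant on $B$.
\end{remark}

\section{Extensions}\label{sec:extensions}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{The endpoint \texorpdfstring{$\alpha=0$}{alpha=0}}

When $\alpha=0$, the geometric series in the bound for $U$ diverges. Proposition~\ref{prop:rep} still applies, however, and it can be combined with Moen's theorem for the operator
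\[
\mathcal I_1(\phi,\psi)(x):=\iint_{\rn\times\rn}\frac{\phi(y)\psi(z)}{(|x-y|+|x-z|)^{2n-1}}\,dy\,dz.
\]

\begin{thm}[\cite{Moen}]\label{thm:moen}
Let $1<p_1,p_2<\infty$, $\frac1q=\frac1{p_1}+\frac1{p_2}-\frac1n>0$, and $(w_1,w_2)\in A_{(p_1,p_2),q}$. Then $\mathcal I_1$ is bounded from $L^{p_1}_{w_1}\times L^{p_2}_{w_2}$ to $L^q_w$, where $w=w_1^{q/p_1}w_2^{q/p_2}$.
\end{thm}

\begin{coro}
Theorem~\ref{thm:main} also holds for $\alpha=0$, with $K$ replaced in \eqref{main} by a constant that depends on the weights.
\end{coro}

\begin{proof}
With $d=\max\{|x-y|,|x-z|\}$ we have $\sum_{k:\,2^kr>d}(2^kr)^{1-2n}\lesssim d^{1-2n}$. Hence, on $B$,
\[
U\lesssim\mathcal I_1(|\nabla f|\chi_{2B},|g|\chi_{2B})+\mathcal I_1(|f|\chi_{2B},|\nabla g|\chi_{2B}).
\]
Theorem~\ref{thm:moen} bounds $\|U\|_{L^q_w(B)}$ by a multiple of $N(2B)$, and \eqref{far} remains valid for $\alpha=0$.
\end{proof}

\subsection{Other oscillations}

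The operators $S_t$ entered the proof only through \eqref{kernel}. Thus $S_{r^m}f(x)\,S_{r^m}g(x)$ may be replaced in \eqref{main} by any absolutely convergent integral $\iint P(y,z)f(y)g(z)\,dy\,dz$ whose kernel, which may depend on $x$, satisfies \eqref{kernel} uniformly in $x\in B$.

One example is $S_{r^m}[S_{r^m}f\,S_{r^m}g]$, treated in \cite[Theorem 7]{BMMN}. Its kernel
\[
P(y,z)=\int_{\rn}p_{r^m}(x,u)\,p_{r^m}(u,y)\,p_{r^m}(u,z)\,du
\]
has integral $1$ by Fubini's theorem. To check the size bound, suppose by symmetry that $d=|x-y|$. For each $u$, one of $|x-u|$ and $|u-y|$ is at least $d/2$, so by \eqref{poisson} the corresponding factor is $\lesssim r^{-n}(1+d/r)^{-2n-\varepsilon}$. The other of the first two factors has bounded integral in $u$, and the third is $\lesssim r^{-n}$. This proves \eqref{kernel}.

\subsection{Carnot groups}

The properties of $\rn$ used in Section~\ref{sec:main} are the triangle inequality, the formula $|D|=c\,r(D)^n$, the Lebesgue differentiation theorem, and Theorem~\ref{thm:poincare}. All four hold in a Carnot group with its Carnot-Carath\'eodory metric, once $n$ is replaced by the homogeneous dimension and $\nabla$ by the horizontal gradient; for the Poincar\'e inequality see \cite{Jerison} and \cite[Section 11]{HK}. With these replacements, the same proof gives Theorem~\ref{thm:main} in Carnot groups. This adds weights to \cite[Theorem 11]{BMMN} and removes the factor $l+1$ from the series there.

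\end{document}
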